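\documentclass[12pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[lined,boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\ag}[1]{\mathtt{#1}}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}

\title{Robust Cooperation on a Budget:\\ Bounded Counterparts of All Modal Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modal agents of Barasz et al.\ play the one-shot Prisoner's Dilemma by consulting an oracle for provability. We remove the oracle for all of these agents at once. Searching the proofs of length at most $k$ reproduces the outcome of every match, as soon as $k$ exceeds a fixed polynomial in the sizes of the agents, provided that the source code describes the number $k$ in a suitable way. Using a search that stores lemmas, we also compile every modal agent into a single exponential-time program, preserving all outcomes and preserving unexploitability against arbitrary programs. The first result becomes false if the description of $k$ is arbitrary, or if the two budgets may differ by a factor of two.
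\end{abstract}

\section{Introduction}

Can agents who cooperate by proving theorems about each other still do so when they must eventually stop searching? Howard \cite{Howard} and Tennenholtz \cite{Tennenholtz} observed that programs with access to each other's code can cooperate in a one-shot Prisoner's Dilemma by checking that they are identical. Barasz, Christiano, Fallenstein, Herreshoff, LaVictoire and Yudkowsky \cite{Barasz} replaced this check by a search for proofs in Peano Arithmetic ($\PA$). Their tool was the following theorem \cite{Lob}, in which $\Box F$ says that $F$ is provable in $\PA$.

\begin{theorem}[L\"ob]
If $\PA\vdash\Box F\to F$, then $\PA\vdash F$.
\end{theorem}

FairBot, which cooperates when it can prove that its opponent does, therefore cooperates with itself, a fact they credit to Slepnev. Their PrudentBot cannot be exploited, cooperates with itself and with FairBot, and defects against an unconditional cooperator. Both belong to a general class of \emph{modal agents}, whose matches can be evaluated in the provability logic $\GL$.

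Modal agents are not programs, however, since they act on the answers to undecidable questions. Barasz et al.\ predicted that their results would have bounded analogues for a suitable choice of bounds. Critch \cite{Critch} confirmed this for FairBot by proving a bounded form of L\"ob's Theorem. Critch, Dennis and Russell \cite{CDR} left open whether all modal agents have bounded versions, and asked for a bounded counterpart of $\GL$. More recently, Duclaux et al.\ \cite{Duclaux} mechanized a theory of bounded agents, settled one match from \cite{CDR} by a symmetry argument, and took up other questions from that paper. Some of their outcomes are conditional on an open question about proof length. Levine \cite{Levine} asks whether the budget needed for cooperation grows polynomially with the size of the agents. As far as we know, no earlier result covers the whole class of modal agents.\footnote{A different route to terminating agents uses randomized simulation in place of proofs; see Oesterheld \cite{Oesterheld}.}

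The difficulty is that modus ponens lengthens proofs, and so does passing from $F$ to ``$F$ is provable''. Bounded provability therefore has no evident reason to obey the laws of $\GL$, and a general modal agent can test those laws directly.

We overcome this in two ways. First, we construct a computable function $\kappa$ such that searching the $\PA$-proofs of length at most $\kappa(k)$ gives every pair of modal agents its original outcome, for all $k$ above a fixed polynomial in their sizes. It turns out that $\kappa(k)=k$ for every $k$ (Theorem \ref{main}). So these agents accept exactly the sentences that an ordinary search with bound $k$ accepts. The definition of $\kappa$ matters only to their reasoning about one another.

Second, we let the search store lemmas and apply the bound to each lemma separately. This gives a decidable predicate that obeys all of $\GL$ on short sentences (Theorem \ref{boundedGL}). With it we compile each modal agent into one program, with no budget left to choose. All outcomes are preserved, and an unexploitable agent becomes a program that no program can exploit (Theorem \ref{compile}).

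One would most like budgets that are chosen independently and written in any way at all. We show that each of these wishes is impossible for length-bounded search (Theorems \ref{unequal} and \ref{names}). We do not settle one intermediate case, that of a common bound on total proof length written as a numeral. A positive answer there would require a linear lower bound in the finite form of G\"odel's second theorem.

Section \ref{formal} sets up the framework, and Section \ref{lobian} treats FairBot and PrudentBot by hand. Section \ref{modal} proves the general theorem, and Section \ref{arbitrary} deals with arbitrary opponents. Section \ref{obstacles} contains the negative results. We close with some discussion in Section \ref{philosophy} and open problems in Section \ref{open}.

\section{Agents with Budgets}\label{formal}

Fix a Hilbert-style calculus for $\PA$, in which a proof is a list of formulas over a finite alphabet. Length counts symbols, numerals are binary, and the numeral coding a string has length linear in that string. We assume that $\PA$ is sound. We omit G\"odel corners, and write $\Box_kF$ for ``$F$ has a proof of length at most $k$''.

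We use three standard facts; see \cite[Chapter 7]{Buss} and \cite[Section 6]{PudlakSurvey}.
\begin{itemize}
\item[(F1)] Proofs can be concatenated, and a fixed propositional inference adds a number of symbols linear in the formulas involved. Instantiating a fixed theorem at numerals takes a proof of polynomial length. So does evaluating a Boolean combination of sentences under given truth values. $\PA$ verifies these facts.
\item[(F2)] For every polynomial-time relation $R$, in its usual arithmetization, there is a polynomial $p$ such that $\PA\vdash\forall x\,(R(x)\to\Box_{p(|x|)}R(\dot x))$. Here $|x|$ is the length of $x$, and $\dot x$ is its numeral. In particular, provably in $\PA$, a proof of $F$ of length at most $r$ yields a proof of $\Box_rF$ of length polynomial in $r$.
\item[(F3)] For every formula $\alpha(x)$ there is a sentence $L$ such that $L\leftrightarrow\alpha(L)$ has a proof of length polynomial in $|\alpha|$. (This is the diagonal lemma, with (F2) applied to substitution.)
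\end{itemize}
Once a size parameter has been named, \emph{short} means of length polynomial in that parameter. The polynomial depends only on the calculus and on the fixed formulas and programs in use.

We recall the definitions of \cite{Barasz}. An \emph{agent} $\ag X$ is a formula with one free variable, and $[X(Z)]$ is its instance at the code of $\ag Z$. We write $X(Z)=C$ if this sentence is true and $X(Z)=D$ otherwise. The agent is \emph{unexploitable} if $X(Z)=C$ implies $Z(X)=C$ for all agents $\ag Z$. It is \emph{modal} if there are distinct agents $\ag X^0,\dots,\ag X^r=\ag X$ and modal formulas $\varphi_a(p,q_0,\dots,q_{a-1})$, with every variable inside a box, such that
\[
\PA\vdash [X^a(Z)]\leftrightarrow\varphi_a\big([Z(X^a)],[Z(X^0)],\dots,[Z(X^{a-1})]\big)
\]
for all $a\le r$ and all agents $\ag Z$. This is their definition by rank, with all the auxiliary agents listed in order. We call $(\varphi_0,\dots,\varphi_r)$ the \emph{description} of $\ag X$, and write $|X|$ for its length. Its initial segments describe the agents $\ag X^a$.

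For programs $u$ and $z$, let $[u(z)]$ say that $u$ halts on input $z$ with output $C$.

\begin{definition}
A \emph{proof test} is a formula $B(k,x)$, together with an algorithm that, provably in $\PA$, halts and decides it. We write $B_kF$ for its instance at a budget $k$ and a sentence $F$.
\end{definition}

Given a proof test, we obtain a program $\ag X_k$ from a modal agent by putting $B_k$ in place of every box. To be precise, fix an opponent $z$. We attach a sentence $F_\chi$ to each subformula $\Box\chi$ of $\varphi_r$. Let $\alpha^\circ$ be obtained from a modal formula $\alpha$ by replacing each outermost $\Box\chi$ with $B_kF_\chi$ and, outside boxes, replacing $p$ with $[z(X_k)]$ and $q_a$ with $[z(X^a_k)]$.

We take $F_\chi$ to be $\chi^\circ$, with one economy. Nested numerals would grow exponentially with the nesting depth. So $F_\chi$ refers to each inner sentence $F_{\chi'}$ as ``the value of $f$ at $(X,k,\chi',z)$'', where $f$ is the polynomial-time function that writes out these sentences. The recursion theorem supplies both $f$ and the following program.

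\begin{algorithm}[H]
\Input{Source code of a program $z$}
\Output{$C$ or $D$}
decide $B_kF_\chi$ for each outermost subformula $\Box\chi$ of $\varphi_r$\;
\eIf{these answers make $\varphi_r$ true}{return $C$\;}{return $D$\;}
\caption{$\ag X_k$, the bounded counterpart of $\ag X$}\label{alg}
\end{algorithm}

This is a fixed program with the description and $k$ filled in. By (F1) and (F2), the equivalences
\begin{equation}\label{eqs}
F_\chi\leftrightarrow\chi^\circ\qquad\text{and}\qquad [X_k(z)]\leftrightarrow\varphi_r^\circ
\end{equation}
have proofs of length polynomial in $|X|+|z|+\log k$. The program never parses its opponent or checks whether it is modal. It only tests sentences about what the opponent does.

\section{Bounded L\"obian Cooperation}\label{lobian}

We need a quantitative form of L\"ob's Theorem. It is a variant of Critch's theorem \cite{Critch}, and the proof is the usual diagonal argument with lengths recorded, as in \cite{Pudlak86}.

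\begin{lemma}\label{blob}
There is a polynomial $p$ with the following property. If $\Box_h\Theta\to\Theta$ has a proof of length at most $\ell$, and $h\ge p(\ell)$, then $\Theta$ has a proof of length at most $p(\ell)$.
\end{lemma}

\begin{proof}
The size parameter is $\ell$; note that $|\Theta|$ and $\log h$ are $O(\ell)$. For $r\le h$, take $L$ with a short proof of $L\leftrightarrow(\Box_rL\to\Theta)$. A proof of $L$ of length at most $r$ yields a proof of $\Box_rL$ by (F2). It therefore yields a proof of $\Theta$ of length at most $p_1(r+\ell)$, for a fixed polynomial $p_1$.

This construction is verified by a single theorem of $\PA$. Instantiating that theorem gives a short proof of $\Box_rL\to\Box_h\Theta$, provided that $p_1(r+\ell)\le h$. The number $r$ enters this proof only through its numeral. With the hypothesis we get $\Box_rL\to\Theta$, and so a proof of $L$ of length at most $p_2(\ell)$, where $p_2$ does not depend on $r$.

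Now take $r=p_2(\ell)$ and $p(\ell)=r+p_1(r+\ell)$. Then $L$ does have a proof of length at most $r$, and the construction above gives the required proof of $\Theta$.
\end{proof}

For the two best-known agents, this lemma is enough. Let $\ag{CB}$ and $\ag{DB}$ be the programs that always cooperate and always defect. Let $\ag{FB}\langle k\rangle$ cooperate with $z$ exactly when $\Box_k[z(FB\langle k\rangle)]$ holds. Define $\ag{PB}\langle k\rangle$ as follows, with $k$ written as a numeral.

\begin{algorithm}[H]
\Input{Source code of a program $z$}
\Output{$C$ or $D$}
\eIf{$\Box_k[z(PB\langle k\rangle)]$ and $\Box_k(\neg\Box\bot\to\neg[z(DB)])$}{return $C$\;}{return $D$\;}
\caption{$\ag{PB}\langle k\rangle$}
\end{algorithm}

The next result is a warm-up, for which we claim no priority. Its FairBot case is essentially Critch's.

\begin{theorem}\label{warmup}
No program exploits $\ag{PB}\langle k\rangle$, and it defects against $\ag{CB}$. There is a constant $e$ such that, whenever $k,l\ge2$ and $\min(k,l)\ge(\log_2(k+l))^e$, each of $\ag{FB}\langle k\rangle,\ag{PB}\langle k\rangle$ mutually cooperates with each of $\ag{FB}\langle l\rangle,\ag{PB}\langle l\rangle$.
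\end{theorem}

\begin{proof}
The first two claims follow from soundness. For the last, use the size parameter $\log(k+l)$, and let $u,v$ be the two players. There are short proofs of $[u(DB)]\to\Box[DB(u)]$ and of $\neg[DB(u)]$. Hence there is one of $\neg\Box\bot\to\neg[u(DB)]$, and likewise for $v$. So the second search of a PrudentBot succeeds, and by (F2) this fact has a short proof.

Put $\Theta=[u(v)]\wedge[v(u)]$ and $h=\lfloor\min(k,l)/2\rfloor$. A proof of $\Theta$ of length at most $h$ gives proofs of both conjuncts within the budgets. Thus $\Box_h\Theta\to\Theta$ has a short proof, and Lemma \ref{blob} applies.
\end{proof}

\begin{remark}
Here we left the inner box unbounded, which does not work in general. Let $\ag I$ have the formula $\Box\bot$, and let $\ag W$ have the formula $\Box(\Box\bot\to p)$. Then $W(I)=C$. But a bounded $\ag I$ provably defects, so a $\ag W$ with an unbounded inner box would have to prove the consistency of $\PA$.
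\end{remark}

\section{Bounded Modal Agents}\label{modal}

A match between modal agents reduces to finitely many sentences, each equivalent to a Boolean combination of statements about which of them are provable. We first study such systems in the abstract.

\begin{definition}
A \emph{system} is a list $\psi_1,\dots,\psi_m$ of Boolean formulas in $x_1,\dots,x_m$. Identify a truth assignment with its set of true indices, and put
\[
V_0=\{1,\dots,m\},\qquad V_{t+1}=\{i\in V_t:\psi_i\text{ is true at }V_t\}.
\]
If $i\in V_t\setminus V_{t+1}$, we put $d(i)=t$ and call $i$ \emph{doomed}. If there is no such $t$, we put $d(i)=\infty$ and say that $i$ \emph{survives}.
\end{definition}

This is the familiar evaluation along a linear Kripke frame \cite{Barasz,Boolos}. It takes polynomial time, and $V_m$ is the set of survivors. Put
\[
\theta\;=\bigwedge_{d(j)=\infty}x_j\;\wedge\bigwedge_{d(i)\le d(j)<\infty}(x_i\to x_j).
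\]

\begin{lemma}\label{taut}
The assignments satisfying $\theta$ are exactly $V_0,\dots,V_m$. The following formulas have propositional proofs of length polynomial in the length of the system:
\[
\theta\to\psi_j\quad\text{if }d(j)=\infty;\qquad\qquad
\theta\to(\psi_i\wedge x_i\to\psi_j)\quad\text{if }d(i)\le d(j)<\infty.
\]
\end{lemma}

\begin{proof}
Each $V_t=\{i:d(i)\ge t\}$ satisfies $\theta$. Conversely, an assignment satisfying $\theta$ equals $V_t$, where $t$ is the least value of $d$ on its doomed members, or $t=m$ if it has none.

Now $\psi_j$ holds at $V_s$ whenever $s<d(j)$, which gives the first formula. If $x_i$ and $\psi_i$ hold at $V_s$, then $s\le d(i)$ and $s\ne d(i)$. Hence $s<d(j)$, which gives the second. The formal proofs derive the $m+1$ cases from $\theta$ as above, and evaluate the formula in each case.
\end{proof}

Our constructions involve an integer exponent $c\ge2$. To avoid circularity we make $c$ an extra argument of the proof test, suppressed in the notation. The defining formulas, and hence the polynomials attached to them by (F1)--(F3), then do not depend on $c$. Its value will be fixed before any agents are built.

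\begin{definition}
A \emph{$k$-certificate} for $B$ is a string, of some length $n$ with $n^c\le k$, that lists $k$, $c$, a system $\psi_1,\dots,\psi_m$, sentences $F_1,\dots,F_m$, and $\PA$-proofs of
\[
F_i\leftrightarrow\psi_i(B_kF_1,\dots,B_kF_m)\qquad(1\le i\le m).
\]
Let $\Phi_k$ be the set of sentences that occur with a doomed index in some $k$-certificate.
\end{definition}

Certificates can be recognized in polynomial time, and there are none unless $k\ge2^c$. Recognizing them uses only the text of the formula $B$, and never its truth values.

\begin{definition}
A proof test is \emph{L\"obian} if it accepts only true sentences and, for some $c_0$, $\PA$ proves that the following hold for all $c\ge c_0$, all $k\ge2^c$ and all sentences $F,G$, where $h=\lfloor\sqrt k\rfloor$:
\begin{itemize}
\item[(L1)] $\Box_hG\to B_kG$;
\item[(L2)] if $G\in\Phi_k$, then $\Box_h(F\wedge B_kF\to G)\wedge B_kF\to B_kG$.
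\end{itemize}
\end{definition}

The next lemma solves an entire system with one application of L\"ob's Theorem. This is what keeps the budget polynomial, since each further application could raise the lengths to a further power.

\begin{lemma}\label{solve}
\begin{enumerate}
\item[(a)] Let $B$ be L\"obian and let $c$ be sufficiently large. In every $k$-certificate, $B_kF_i$ is true if and only if $i$ survives.
\item[(b)] If $\PA\vdash F_i\leftrightarrow\psi_i(\Box F_1,\dots,\Box F_m)$ for all $i$, then $\Box F_i$ is true if and only if $i$ survives.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The size parameter is the length $n$ of the certificate, so $\log k=O(n)$. Put $P_i=B_kF_i$, $\Theta=\theta(P_1,\dots,P_m)$ and $h'=\lfloor h/2\rfloor$. Since $k\ge n^c$, we can choose $c$ so that $h'$ exceeds each of the finitely many polynomials in $n$ that occur below.

Throughout, the left column concerns $d(j)=\infty$ and the right column concerns $d(i)\le d(j)<\infty$. Lemma \ref{taut} and the proofs in the certificate give short proofs of
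\[
\Theta\to F_j,\qquad\qquad \Theta\to(F_i\wedge P_i\to F_j).
\]
By (F2), there are short proofs that these proofs exist. Applying (F1) inside $\PA$, we obtain short proofs of
\[
\Box_{h'}\Theta\to\Box_hF_j,\qquad\qquad \Box_{h'}\Theta\to\Box_h(F_i\wedge P_i\to F_j).
\]
For doomed $j$, the certificate itself witnesses $F_j\in\Phi_k$, so this membership has a short proof by (F2). Instantiating (L1) and (L2) therefore gives short proofs of
\[
\Box_{h'}\Theta\to P_j,\qquad\qquad \Box_{h'}\Theta\to(P_i\to P_j).
\]
Conjoining all of these gives a short proof of $\Box_{h'}\Theta\to\Theta$. By Lemma \ref{blob}, $\Theta$ is provable, and hence true.

It follows that $A=\{i:P_i\text{ is true}\}$ contains all survivors. Suppose that it also contains a doomed index, and choose such an $i$ with $t=d(i)$ least. Then $A=V_t$, where $\psi_i$ is false. So $F_i$ is false although $B_kF_i$ is true, a contradiction.

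(b) Repeat the argument with $\Box$ in place of $B_k$, $\Box_h$ and $\Box_{h'}$, ignoring lengths. Now (L1) is trivial, (L2) holds for all $G$ by the derivability conditions, and L\"ob's Theorem replaces Lemma \ref{blob}.
\end{proof}

From now on, each L\"obian test comes with a fixed $c$ for which Lemma \ref{solve} holds.

\begin{theorem}\label{transfer}
For every L\"obian test there is a constant $e$ such that $X_k(Y_k)=X(Y)$ for all modal agents $\ag X,\ag Y$ and all $k\ge(|X|+|Y|)^e$.
\end{theorem}

\begin{proof}
We build a system whose indices are triples $(U,V,\chi)$. Here one of $\ag U,\ag V$ is on the list of $\ag X$, the other is on the list of $\ag Y$, and $\Box\chi$ is a subformula of the formula $\varphi_U$ of $\ag U$.

Let $\sigma_{U,V}$ be $\varphi_U$ with each outermost $\Box\chi$ replaced by $x_{(U,V,\chi)}$. This is a Boolean formula in the new variables, because every variable of $\varphi_U$ lies inside a box. Obtain $\psi_{(U,V,\chi)}$ from $\chi$ by replacing each outermost $\Box\chi'$ with $x_{(U,V,\chi')}$ and, outside boxes, replacing $p$ with $\sigma_{V,U}$ and $q_a$ with $\sigma_{V,U^a}$.

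Attach to $(U,V,\chi)$ the sentence $F_\chi$ belonging to $\ag U_k$ and the opponent $\ag V_k$. By \eqref{eqs}, these sentences satisfy the equations of the system. The whole list of sentences and proofs has length polynomial in $|X|+|Y|+\log k$, so for a suitable $e$ it is a $k$-certificate. By Lemma \ref{solve}(a), $X_k(Y_k)=C$ exactly when $\sigma_{X,Y}$ holds at the set of survivors.

Now attach to $(U,V,\chi)$ the ordinary arithmetical reading of $\chi$, with $[V(U)]$ for $p$ and $[V(U^a)]$ for $q_a$. By the definition of a modal agent, these sentences provably satisfy the same system with $\Box$. By Lemma \ref{solve}(b), $X(Y)=C$ under the same condition.
\end{proof}

It remains to find a L\"obian test. The idea is to keep raising the bound until it reaches a long interval in which no new relevant theorem appears. This is the pigeonhole argument behind the gap theorem of complexity theory \cite{Borodin}. We arrange for a successful search to have a small witness, and then discover that the bound is never raised at all.

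\begin{theorem}\label{main}
There are a function $\kappa$, provably total in $\PA$, and a constant $e$ with the following properties.
\begin{enumerate}
\item[(a)] $\kappa(k)=k$ for every $k$, and the algorithm for $\kappa$ runs in time $2^{k^{O(1)}}$.
\item[(b)] With the test $B_kF=\Box_{\kappa(k)}F$, we have $X_k(Y_k)=X(Y)$ for all modal agents $\ag X,\ag Y$ and all $k\ge(|X|+|Y|)^e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k_0=k$ and $k_{j+1}=k_j^{\,c}$. Let $a_j$ be the number of members of $\Phi_k$ that have a proof of length at most $k_j$. Define
\[
J=\text{the least }j\text{ such that }a_{j+1}\le j,\qquad\kappa(k)=k_J.
\]
As $\Phi_k$ is finite, $\PA$ proves that $J$ exists. Minimality gives $a_J\ge J$, while $a_J\le a_{J+1}\le J$. Thus, provably in $\PA$,
\begin{equation}\label{gap}
a_J=a_{J+1}=J.
\end{equation}

We arithmetize $\Box_{\kappa(k)}F$ as
\[
\exists j\,\big(\Box_{k_j}F\;\wedge\;\forall i<j\;(a_{i+1}>i)\big).
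\]
This has the form $\exists w\,R(w,k,c,F)$ with $R$ polynomial-time. The witness $w$ lists $k_0,\dots,k_j$ and a proof of $F$ of length at most $k_j$. For each $i<j$ it also lists $i+1$ distinct members of $\Phi_k$, with their certificates and with proofs of length at most $k_{i+1}$. The relation $R$ needs the text of $B$ in order to recognize certificates, and the diagonal lemma supplies it.

The test accepts only theorems, and (L1) holds because $\kappa(k)\ge k$. For (L2), reason in $\PA$ and put $N=\kappa(k)$. Suppose $B_kF$. Then $F$ has a proof of length at most $N$. Since $J\le N$, the sentence $B_kF$ has a witness of length polynomial in $N$. By (F2) it also has a proof of length polynomial in $N$.

If in addition $\Box_h(F\wedge B_kF\to G)$, then $G$ has a proof of length at most $p(N)$, for a polynomial $p$ independent of $c$. Choose $c_0$ so that $p(N)\le N^{c_0}$ for all $N\ge2$. For $c\ge c_0$, the proof of $G$ then has length at most $k_{J+1}$. If $G\in\Phi_k$, then \eqref{gap} shows that $G$ has a proof of length at most $k_J$. This is $B_kG$.

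So the test is L\"obian, and (b) follows from Theorem \ref{transfer}. By Lemma \ref{solve}(a), the test accepts no member of $\Phi_k$. That is, $a_J=0$. By \eqref{gap}, $J=0$, and so $\kappa(k)=k$. The algorithm therefore stops after computing $a_1$, which takes time $2^{O(k^c)}$.
\end{proof}

In particular, we recover Theorem 3.2 of \cite{Barasz} with every box bounded by the same number, and with no appeal to the consistency of $\PA$ inside the searches.

\begin{corollary}
Let $\ag{PrudentBot}$ have the formula $\Box p\wedge\Box(\neg\Box\bot\to\neg q_0)$, where $q_0$ refers to $\ag{DefectBot}$, and use the test of Theorem \ref{main}. No program exploits $\ag{PrudentBot}_k$. For all large $k$, it mutually cooperates with itself and with $\ag{FairBot}_k$, and defects against $\ag{CooperateBot}_k$.
\end{corollary}

\begin{proof}
The first claim follows from soundness. The others follow from Theorem \ref{main} and the corresponding outcomes in \cite{Barasz}.
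\end{proof}

\section{Arbitrary Opponents}\label{arbitrary}

An equilibrium must withstand deviations to any program, modal or not. A general modal agent may owe its unexploitability to a complicated theorem of $\GL$, so we now want a test that obeys $\GL$ on arbitrary sentences.

\begin{definition}
Let $S_k$ be the least set of sentences that contains $G$ whenever $G$ has a proof of length at most $k$ from $\PA$ together with hypotheses of the forms $F$ and $S_kF$, where $F\in S_k$. Here $S_kF$ is the sentence expressing $F\in S_k$, obtained from the recursion theorem.
\end{definition}

All members of $S_k$ have length at most $k$. We can therefore compute the set in time $2^{O(k)}$, by passing repeatedly through the strings of length at most $k$ until nothing new is added. $\PA$ proves that this procedure halts and that the result has the stated closure property. By induction on the passes, every member is a theorem of $\PA$, since a true sentence $S_kF$ is provable.

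The test $S$ is L\"obian. Condition (L1) is immediate. For (L2), append the hypotheses $F$ and $S_kF$ to the given proof and infer $G$. The total length is $O(\sqrt k)$, which is at most $k$ when $c_0$ is large. So Theorem \ref{transfer} also holds for $S$, with the bound written as a plain numeral.

To state the next theorem, let $\alpha$ be a modal formula. Assign a sentence to each of its variables, and a sentence $F_\chi$ to each of its subformulas $\Box\chi$. Define the translation $^\circ$ as before, using these sentences and the test $S_k$. Suppose that we are given $\PA$-proofs of all the equivalences $F_\chi\leftrightarrow\chi^\circ$. (For example, we may take $F_\chi=\chi^\circ$.) Let $n$ be the total length of $k$, $\alpha$, the sentences and the proofs.

\begin{theorem}[Bounded soundness of $\GL$]\label{boundedGL}
There is a constant $e$ such that, if $\GL\vdash\alpha$ and $k\ge n^e$, then $\alpha^\circ\in S_k$. In particular, $\alpha^\circ$ is true.
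\end{theorem}

\begin{proof}
The size parameter is $n$, and we choose $e$ so that all the short proofs below have length at most $k$. We use two principles. Suppose that $G$ has a short proof from the hypotheses $F_1,\dots,F_s,S_kF_1,\dots,S_kF_s$.
\begin{itemize}
\item[(i)] If all the $F_i$ belong to $S_k$, then so does $G$. This is the definition of $S_k$.
\item[(ii)] The sentence $\bigwedge_iS_kF_i\to S_kG$ has a short proof. To see this, instantiate the closure property and use (F2) to verify the given proof.
\end{itemize}

By Sambin and Valentini \cite{SV}, every theorem of $\GL$ has a cut-free derivation, with finite sets on both sides of each sequent, that uses the classical propositional rules, weakening, and the rule
\[
\frac{\Gamma,\Box\Gamma,\Box\chi\Rightarrow\chi}{\Box\Gamma\Rightarrow\Box\chi}.
\]
Only subformulas of $\alpha$ occur in a derivation of $\alpha$, so every sequent in it has a short translation $\bigwedge\Gamma^\circ\to\bigvee\Delta^\circ$. We show by induction that each translation belongs to $S_k$. Initial sequents, propositional rules and weakening are covered by (i).

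For the modal rule, put
\[
E=\bigwedge_{\gamma\in\Gamma}S_kF_\gamma,\qquad H=E\wedge\bigwedge_{\gamma\in\Gamma}F_\gamma.
\]
The induction hypothesis, the given equivalences and (i) show that
\begin{equation}\label{ih}
(H\wedge S_kF_\chi\to F_\chi)\in S_k.
\end{equation}
By (F3), take $L$ with a short proof of $L\leftrightarrow(H\wedge S_kL\to F_\chi)$. By (ii), there are short proofs of
\begin{equation}\label{two}
E\to S_kH\qquad\text{and}\qquad S_kH\wedge S_kL\to S_kF_\chi.
\end{equation}
Since $H$ implies $E$, we get a short proof of $H\wedge S_kL\to S_kF_\chi$. Together with \eqref{ih}, this gives $L\in S_k$ by (i). The hypothesis $S_kL$ is now available, so \eqref{two} and (i) give $(E\to S_kF_\chi)\in S_k$. This is the translation of the conclusion.

Each step uses only the membership of earlier sentences in $S_k$. The polynomial bounds therefore do not depend on the length of the derivation.
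\end{proof}

We can now remove the budget from the statement altogether. As in \cite{Critch}, we let an agent search longer when its opponent's code is longer. The extra ingredient is to pad the third parties, so that all the auxiliary matches have the same budget as the main one.

\begin{theorem}\label{compile}
There is a polynomial-time map from descriptions of modal agents $\ag X$ to programs $\widehat{\ag X}$ with the following properties.
\begin{enumerate}
\item[(a)] $\widehat{\ag X}$ halts on every input $z$, in time $2^{(|X|+|z|)^{O(1)}}$.
\item[(b)] $\widehat X(\widehat Y)=X(Y)$ for all modal agents $\ag X$ and $\ag Y$.
\item[(c)] If $\ag X$ is unexploitable, then every program $z$ with $\widehat X(z)=C$ has $z(\widehat X)=C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b$ be an exponent to be chosen. For each $n$ above a bound that is linear in $|X|$, let $\widehat{\ag X}_n$ be the following program, padded to length exactly $n$. On input $z$, it sets $t=\max(n,|z|)$ and $k=t^b$. It then runs Algorithm \ref{alg} with the test $S_k$, reading $p$ as $[z(\widehat X_n)]$ and $q_a$ as $[z(\widehat{X^a}_t)]$. Let $\widehat{\ag X}$ be the shortest of these programs. Claim (a) follows from the time bound for $S_k$.

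We write $b$ in unary in the code, so that $b\le t$. The equivalences \eqref{eqs} then have proofs of length polynomial in $t$, with a polynomial independent of $b$.

For (b), put $t=\max(|\widehat X|,|\widehat Y|)$. Represent $\ag X$ and $\ag Y$ by $\widehat{\ag X}$ and $\widehat{\ag Y}$, and represent every other entry on their two lists by its program of length $t$. In every match between the lists, the longer program has length $t$. So every such match has budget $k=t^b$, and its third parties are among the chosen representatives. The proof of Theorem \ref{transfer} now gives a list of sentences and proofs of length polynomial in $t$. For large $b$ this is a $k$-certificate, and the rest of that proof is unchanged.

For (c), write $\varphi=\varphi_r$. Given any sentences $\tau_0,\dots,\tau_r$, consider the agent
\[
\ag Z(x)=\bigvee_{a\le r}(x=\ulcorner\ag X^a\urcorner\wedge\tau_a).
\]
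The agents $\ag X^a$ are distinct, so $\PA\vdash[Z(X^a)]\leftrightarrow\tau_a$ for each $a$. Since $\ag X$ is unexploitable, it follows that every arithmetical interpretation of $\varphi\to p$ is true.

Solovay's second theorem \cite{Solovay,Boolos} says that if every arithmetical interpretation of $\beta$ is true, then $\GL\vdash\bigwedge(\Box\chi\to\chi)\to\beta$, where $\Box\chi$ ranges over the boxed subformulas of $\beta$. Take $\beta=(\varphi\to p)$ and apply Theorem \ref{boundedGL} to this theorem of $\GL$, using the sentences that $\widehat{\ag X}$ forms on input $z$. Their total length, with the proofs of \eqref{eqs}, is polynomial in $t$, so the theorem applies when $b$ is large.

Each $(\Box\chi\to\chi)^\circ$ is true, because $S_k$ contains only true sentences. Hence $\varphi^\circ\to p^\circ$ is true. By \eqref{eqs}, this says that $[\widehat X(z)]$ implies $[z(\widehat X)]$.
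\end{proof}

\section{Obstacles to Stronger Results}\label{obstacles}

Theorem \ref{main} gives the two players a common budget, and it describes that budget in a particular way. Theorem \ref{warmup} needed neither precaution. We now show that neither can simply be dropped for the whole class.

Call a proof test \emph{plain} if $B_kF$ is true exactly when $F$ has a proof of length at most $k$. Both $\Box_k$ and $\Box_{\kappa(k)}$ are plain. Consider the three modal agents with formulas
\[
\ag I:\ \Box\bot,\qquad\qquad\ag T:\ \Box(p\to\Box\bot),\qquad\qquad\ag U:\ \Box\neg p.
\]
Clearly $T(I)=C$. By G\"odel's second theorem, $U(I)=D$.

\begin{theorem}\label{unequal}
For every plain test there are infinitely many $k$ such that $T_k(I_{2k})\ne T(I)$ or $U_{2k}(I_k)\ne U(I)$.
\end{theorem}

\begin{proof}
Otherwise $T_k(I_{2k})=C$ for all $k=2^j$ with $j\ge j_0$. For each such $k$, the search made by $\ag T_k$ succeeds. By \eqref{eqs}, the sentence $B_{2k}\bot\to B_k\bot$ then has a proof of length at most $2^j+j^{O(1)}$.

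The sentence $\neg B_{2^{j_0}}\bot$ is true and decidable, so it has a proof. Concatenating these proofs and summing the geometric series, we find that $\neg B_k\bot$ has a proof of length at most $k+(\log k)^{O(1)}$, for every large power of two $k$. By \eqref{eqs} again, $\neg[I_k(U_{2k})]$ has a proof of length at most $2k$. Thus $U_{2k}(I_k)=C$ for all large powers of two, a contradiction.
\end{proof}

The next example uses Feferman's device \cite{Feferman} of building consistency into a provability predicate.

\begin{theorem}\label{names}
There is a function $\kappa'$, provably total in $\PA$, such that $\kappa'(k)=k$ for all $k$, but the test $\Box_{\kappa'(k)}$ gives $U_k(I_k)\ne U(I)$ for all large $k$.
\end{theorem}

\begin{proof}
Let $\kappa'(k)$ be the largest $j\le k$ such that $\neg\Box_j\bot$. This equals $k$ because $\PA$ is consistent. On the other hand, $\PA\vdash\forall k\,\neg\Box_{\kappa'(k)}\bot$. So $\neg[I_k(U_k)]$ has a proof of length polynomial in $\log k$, and $U_k(I_k)=C$ for large $k$.
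\end{proof}

\begin{remark}
We have not decided whether Theorem \ref{main}(b) holds for the test $\Box_k$ itself. If it does, then $U_k(I_k)=D$ for large $k$, and so every proof of $\neg\Box_k\bot$ has length at least $k-(\log k)^{O(1)}$. The best lower bound of this kind that we know is Pudl\'ak's \cite{Pudlak87}, of order $k/(\log k)^2$ for the calculus he considers.
\end{remark}

\section{Philosophical Digressions}\label{philosophy}

Is the function $\kappa$ a cheat? Its definition does refer to the modal solutions of small systems. But it uses them only to decide whether to search further. It never rejects a proof within the budget, and it never accepts a sentence without a proof. The clause that raises the bound is, in fact, never executed.

The clause matters because an agent reasoning about its opponent cannot assume that $\PA$ is consistent. It must consider what the opponent would do if false sentences had short proofs. The clause fixes that hypothetical behavior so that it follows the Kripke semantics. Theorems \ref{main} and \ref{names} show that two ways of writing the same number can lead to opposite actions. A specification of a bounded agent should therefore include the text of its bound as well as the value.

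The agents of Theorem \ref{compile} do share conventions, namely a test and a rule for matching effort. They need not share a strategy or recognize each other's syntax, and their guarantee against exploitation does not assume that the opponent follows the conventions. They are, of course, still far too slow to run.

\section{Open Problems}\label{open}

\begin{itemize}
\item For a fixed textbook calculus, does the test $\Box_k$ with a common numeral bound reproduce every modal outcome for large $k$? In particular, does $\neg\Box_k\bot$ have a proof of length at most $k$?
\item Which modal matches, like those of Theorem \ref{warmup}, tolerate independently chosen budgets? Can the factor $2$ in Theorem \ref{unequal} be replaced by $1+\varepsilon$?
\item What are the best exponents in Theorems \ref{main} and \ref{boundedGL}? We have shown that the thresholds are polynomial, but have not computed the explicit constants requested in \cite{Levine}.
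\item Can exhaustive enumeration be replaced by a practical theorem prover while keeping a provable form of (L1) and (L2)?
\end{itemize}

\end{document}
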